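# Wavefront sets of unipotent representations by halving symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, Mason-Brown and Okada computed the wavefront set of every unipotent representation with real infinitesimal character of an inner form of a split $p$-adic group. We give a short proof. For classical groups, the parahoric type that realises the wavefront set is obtained by dividing the generalised Springer symbol by two. For exceptional groups, an integrality argument and a hand calculation replace the computer verification.

## 1. Introduction

Let $\mathsf k$ be a $p$-adic field with residue field $\mathbb F_q$ of sufficiently large characteristic. Let $\mathbf G$ be a connected reductive $\mathsf k$-group, inner to split. Write $G$ for the corresponding complex group and $G^\vee$ for its dual. Write $X(s,n,\rho)$ for the unipotent representation with parameter $(s,n,\rho)$. Let $\mathrm{AZ}$, $d$ and $d_A$ be the dualities of Aubert–Zelevinsky, Spaltenstein and Achar.

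**Theorem** ([CMO2]). *Let $X$ be an irreducible unipotent representation of $\mathbf G(\mathsf k)$ with real infinitesimal character. Write $\mathrm{AZ}(X)=X(s,n,\rho)$ and $\mathcal O=G^\vee\cdot n$.*

1. *The canonical unramified and algebraic wavefront sets of $X$ are singletons:*
$$ {}^K\mathrm{WF}(X)=d_A(\mathcal O,1),\qquad {}^{\bar{\mathsf k}}\mathrm{WF}(X)=d\mathcal O .$$
2. *If $s=q^{h/2}$, where $h$ is a neutral element for a nilpotent orbit $\mathcal O_h\subset\mathfrak g^\vee$, then $d_A(\mathcal O_h,1)\le{}^K\mathrm{WF}(X)$ and $d\mathcal O_h\le{}^{\bar{\mathsf k}}\mathrm{WF}(X)$.*

**Previous work.** Waldspurger [Wa] found the algebraic wavefront set for $SO_{2n+1}$ when $\mathrm{AZ}(X)$ is tempered. The split Iwahori-spherical case is [CMO1], and the supercuspidal case is [CMO3]. The recent paper [AC] concerns a different statement, about Arthur packets of split classical groups.

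The only proof of the full theorem that I know is in [CMO2]. It reduces the theorem to a property of Weyl group representations called faithfulness. In classical types it verifies this using auxiliary partitions, refined decompositions of symbols and a list of edge cases, all built on [CMO1, §4]. Spin groups need a further long calculation. Exceptional types are checked by computer.

**What is new.**

* In classical types we round half of the symbol down and up (§4.4). For spin groups we halve its gaps (§4.5). This removes the auxiliary partitions, the refinements and the edge cases.
* In the principal block of an exceptional group, the required multiplicities are nonzero because a character value must be an integer (§5.1).
* The remaining exceptional blocks are checked by hand (§§5.2–5.3).

No result of [CMO1], [CMO2] or [CMO3] is used. The reduction in §3 and the Littlewood–Richardson inequality follow the ideas of those papers and are reproved here. Writing Springer symbols as sums of two symbols goes back to Lusztig [L8]. The proof is not case-free: it uses the published descriptions of the Springer correspondence, of families and of Sommers duality.

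## 2. Standard facts

**Springer correspondence.** The generalised Springer correspondence [L2] for $G^\vee$ is divided into blocks $x$, with relative Weyl groups $W_x$. Each $E\in\operatorname{Irr}W_x$ corresponds to a local system on an orbit $\operatorname{supp}E$. We normalise so that the trivial representation has the largest support. In the principal block $W_x=W$, and we write $E=E(\mathcal O,\rho)$.

**Achar's order.** By [Ac, Theorem 1], a class $(v,\bar C)$ is determined by the orbit $v\subset\mathfrak g$ and its Sommers dual $\mathcal O=d_S(v,\bar C)$. We write the class as $(v,\mathcal O)$. Then $(v,\mathcal O)\le(v',\mathcal O')$ means $v\le v'$ and $\mathcal O\ge\mathcal O'$. In this notation $d_A(\mathcal O,1)=(d\mathcal O,\mathcal O)$.

Every class satisfies $\mathcal O\le dv$ [Ac, Proposition 2.3], and hence $v\le d\mathcal O$. Therefore
$$(v,\mathcal O')\le d_A(\mathcal O,1)\iff \mathcal O'\ge\mathcal O.\tag{1}$$

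**Wavefront sets.** Index the facets of a chamber by Frobenius-stable sets $J$ of affine simple roots, so that vertices correspond to maximal $J$. Let $U_J$ be the pro-unipotent radical of the parahoric subgroup. Let $L_J$ be its reductive quotient, which we also view as a pseudo-Levi subgroup of $G$. A nilpotent orbit $v$ of $L_J$ lifts to the class
$$\xi_J(v)=(G\cdot v,\mathcal O),\qquad\text{where }E(\mathcal O,1)=j_{W(L_J)}^W E(dv,1).$$
Here $dv$ is computed in $L_J$, and $j$ is truncated induction. This class is unchanged if we enlarge $J$ and saturate $v$, and it increases with $v$ [So, AA, Ok].

Let $\tau$ be a unipotent character of $L_J(\mathbb F_q)$ whose family has special representation $\phi$. Its Kawanaka wavefront set is the special orbit $v(\tau)$ with $E(dv(\tau),1)=\phi$ [L5, AA]. Put
$$\xi(\tau)=\xi_J(v(\tau))=(G\cdot v(\tau),\mathcal O(\tau)).$$
If $\tau'$ occurs in a Harish-Chandra restriction of $\tau$, then $L_J\cdot v(\tau')\le v(\tau)$ [TT, Lemma 10.3]. Thus $\xi(\tau')\le\xi(\tau)$.

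By definition, ${}^K\mathrm{WF}(X)$ is the set of maximal $\xi(\tau)$ with $\tau\subset X^{U_J}$. If it is a singleton, its first component is ${}^{\bar{\mathsf k}}\mathrm{WF}(X)$ [Ok, Theorem 2.37].

## 3. Reduction to Weyl groups

After an unramified twist, $X$ is a constituent of a representation pulled back from the adjoint group. That representation has real infinitesimal character and the same nilpotent parameter [Sl2]. Pull-back commutes with $\mathrm{AZ}$, and the classes $\xi(\tau)$ are unaffected by the centre and by $\mathbf G_{\rm ad}(\mathsf k)$-conjugacy. So we may assume that $\mathbf G$ is adjoint and simple.

Lusztig [L7] attaches to each block $x$ an inner form, a facet $J_0$ and a cuspidal unipotent character $\sigma$ of $L_{J_0}(\mathbb F_q)$. The associated affine Hecke algebra has finite Weyl group $W_x$. For $J\supseteq J_0$, the Harish-Chandra series of $\sigma$ in $L_J(\mathbb F_q)$ is $\{\tau_F:F\in\operatorname{Irr}W_{x,J}\}$. Here $W_{x,J}$ is a finite parabolic subgroup of the affine Weyl group, embedded in $W_x$ by projection.

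**Lemma 1.** *For $X$ and $\mathcal O$ as in the Theorem, there are a block $x$ and a representation $M$ of $W_x$ with the following properties.*

(a) *Up to conjugacy, the constituents of the spaces $X^{U_J}$ are the $\tau_F$ with $F\subset M|_{W_{x,J}}$.*

(b) *Every constituent of $M$ has support $\ge\mathcal O$, and at least one has support $\mathcal O$.*

*Proof.* By construction [L7], $X(s,n,\rho)$ corresponds to a simple module $N$ over the graded Hecke algebra $\mathbb C[W_x]\otimes S(\mathfrak t^*)\otimes\mathbb C[r]$ of some block. The central character of $N$ is real. Put $M=N\otimes\mathrm{sgn}$.

(a) The affine Hecke algebra acts on $N$ as follows [L4]. A lattice element $\lambda$ acts by $e^\lambda$. The element $T_\alpha+1$ acts by $(s_\alpha+1)f_\alpha(\alpha,r)$, where $f_\alpha$ is real-analytic and $f_\alpha(0,0)=1$.

Scale the action of $\mathfrak t^*$ and $r$ by a factor decreasing from $1$ to $0$, as in [Sl1]. At $0$, the affine Weyl group acts through $W_x$. The finite Hecke subalgebras stay semisimple throughout, so their multiplicities do not change. The involution $\mathrm{AZ}$ tensors their modules with $\mathrm{sgn}$ [Ka]. By [MP], no other cuspidal support occurs, up to conjugacy.

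(b) We use [L6]. The module $N$ is the simple quotient of a standard module $Y$. As a $W_x$-module, $Y$ is the $\rho$-multiplicity space in the homology of the generalised Springer fibre of $n$. Hence $Y\otimes\mathrm{sgn}$ satisfies (b) [L2; L3, §24]. This gives the first assertion.

The other composition factors of $Y$ have parameters $(s,n',\rho')$ with $n$ in the boundary of $G^\vee(s)\cdot n'$. Let $\mathfrak g^\vee_a$ be the $a$-eigenspace of $s$. Since $[\mathfrak g^\vee,n]\cap\mathfrak g^\vee_q=[\mathfrak g^\vee_1,n]$, the orbit $G^\vee(s)\cdot n$ is open in $\mathcal O\cap\mathfrak g_q^\vee$. Hence $G^\vee\cdot n'>\mathcal O$. By the first assertion, those factors contribute nothing with support $\mathcal O$, so $N$ does. ∎

Sections 4 and 5 prove the following statement.

**Proposition 2.** *Let $E\in\operatorname{Irr}W_x$ have support $\mathcal O$.*

**(U)** *Every $F\subset E|_{W_{x,J}}$ satisfies $\mathcal O(\tau_F)\ge\mathcal O$.*

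**(A)** *For some $J$, some $F\subset E|_{W_{x,J}}$ satisfies $\xi(\tau_F)=(d\mathcal O,\mathcal O)$.*

By §2, it is enough to prove (U) at vertices.

*Proof of the Theorem.* Lemma 1, (U) and (1) give $\xi(\tau)\le d_A(\mathcal O,1)$ for all $\tau\subset X^{U_J}$. Lemma 1 and (A) give equality for some $\tau$. This proves part 1.

In part 2, $n$ lies in the $2$-eigenspace of $\operatorname{ad}h$, which is contained in $\overline{\mathcal O_h}$. So $\mathcal O\le\mathcal O_h$, and (1) applies. ∎

## 4. Classical groups

In type $A$ we have $\mathbf G=PGL_m(D)$ with $\dim D=r^2$, and $W_{x,J}=W_x=S_m$ at every vertex. A partition $\kappa$ of $m$ has support $r\kappa$. The orbit $G\cdot v(\tau_\kappa)$ is the union of $r$ copies of $\kappa^t$, which is $(r\kappa)^t$. In type $A$ a class is determined by its first component, so (U) and (A) hold.

We now treat types $B$, $C$ and $D$. We compare orbits by Jordan type, and deal with very even labels in §4.6.

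### 4.1 Sequences

For an infinite sequence $y$, put $\Sigma_ky=y_1+\dots+y_k$ and $\Delta_ky=y_k-y_{k+1}$. Write $y\preceq y'$ if $\Sigma_ky\le\Sigma_ky'$ for all $k$.

Suppose the entries of $y$ are integers of one parity, with $y_k\ge y_{k+2}$ for all $k$. Then the ascending pairs $y_k<y_{k+1}$ are disjoint. Replace both entries of each such pair by their mean. The result $\bar y$ is weakly decreasing, and
$$\Sigma_k\bar y=\Sigma_ky+\tfrac12\max(0,-\Delta_ky).$$
Thus $k\mapsto\Sigma_k\bar y$ is the least concave majorant of $k\mapsto\Sigma_ky$ on $k\ge0$. In particular, $y\mapsto\bar y$ preserves $\preceq$. The formula also shows that
$$\overline{y+y'}=\bar y+\overline{y'}\quad\text{if }\ \Delta_ky\cdot\Delta_ky'\ge0\text{ for all }k.\tag{2}$$

### 4.2 Orbits

The *word* of a bipartition $(\alpha;\beta)$ is $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. Let $w=w(\mathcal O)$ be the word of $E(\mathcal O,1)$, ordered in type $D$ so that $\alpha_i\ge\beta_i$. Put $\epsilon=(1,-1,1,-1,\dots)$, and define $y$, $y^*$ and $\eta$ by the table.

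| $\mathfrak g^\vee$ | type of $G$ | $y$ | $y^*$ | $\eta$ |
|---|---|---|---|---|
| $\mathfrak{so}_{2n+1}$ | $C$ | $2w+\epsilon$ | $2w$ | $1$ |
| $\mathfrak{sp}_{2n}$ | $B$ | $2w$ | $2w+\epsilon$ | $0$ |
| $\mathfrak{so}_{2n}$ | $D$ | $2w-\epsilon$ | $2w$ | $0$ |

Let $\lambda$ be the Jordan type of $\mathcal O$, padded with zeros. Group its even parts (orthogonal case) or odd parts (symplectic case) into pairs $(l,l)$. The usual algorithm for the Springer correspondence [Ca, §13.3; AHS] says that $y$ is obtained from $\lambda$ by replacing each such pair with $(l-1,l+1)$.

So $\lambda=\bar y$ and $\Delta_ky\ge-2$. In particular, **an inequality between words implies the same inequality between Jordan types.**

**Lemma 3.** *The transposed Jordan type of $d\mathcal O$ is $\overline{y^*}$.*

*Proof.* Call $k$ *constrained* if $k\not\equiv\eta\pmod 2$. For a partition $\mu$ of the appropriate size, $\mu^t$ is a Jordan type for $G$ exactly when $\Sigma_k\mu\equiv\Sigma_ky^*\pmod2$ for all constrained $k$.

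The collapse formula for $d$, transposed, says that $(d\mathcal O)^t$ is the least such $\mu$ with $\Sigma_k\mu+\eta\ge\Sigma_k\lambda$ for all $k$. By concavity we may replace $\lambda$ by $y$.

Now $\Sigma_ky-\eta$ equals $\Sigma_ky^*-1$ for constrained $k$, and equals $\Sigma_ky^*$ otherwise. By parity, the condition becomes $\mu\succeq y^*$, that is, $\mu\succeq\overline{y^*}$.

Finally, $\Delta_ky^*=\Delta_ky+2\ge0$ for constrained $k$. So $\overline{y^*}$ itself satisfies the parity conditions. ∎

A bipartition with word $w$ has $b$-invariant $\sum(k-1)w_k$. A partition $\kappa$, viewed as a character of a symmetric group, has $b$-invariant $\sum(k-1)\kappa_k$. By the Littlewood–Richardson rule, $\kappa$ occurs in the bipartition with word $\kappa$, and the outer product of two bipartitions occurs in their sum. Hence **truncated induction adds words**, where a partition counts as its own word.

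### 4.3 Symbols

Fix a step $p\ge1$ and charges $c=(c_1,c_2)\in\mathbb Z^2$. A bipartition then has two *rows*,
$$(\alpha_i+c_1-p(i-1))_{i\ge1},\qquad(\beta_i+c_2-p(i-1))_{i\ge1}.$$
Let $[\alpha;\beta]^p_c$ be the sequence obtained by merging them in decreasing order. Let $W_m$ be the Weyl group of type $B_m$.

**Lemma 4.** *If $(\alpha';\beta')\boxtimes(\alpha'';\beta'')$ occurs in $(\alpha;\beta)|_{W_a\times W_b}$, then*
$$[\alpha;\beta]^{p'+p''}_{c'+c''}\preceq[\alpha';\beta']^{p'}_{c'}+[\alpha'';\beta'']^{p''}_{c''}.$$
*The same inequality holds with all six partitions doubled. The product does occur if $\alpha=\alpha'+\alpha''$ and $\beta=\beta'+\beta''$.*

*Proof.* The multiplicity is the product $c^\alpha_{\alpha'\alpha''}c^\beta_{\beta'\beta''}$ of Littlewood–Richardson coefficients. It equals $1$ in the last case. If it is nonzero, then $\alpha\preceq\alpha'+\alpha''$ and $\beta\preceq\beta'+\beta''$.

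The $k$ largest entries on the left consist of an initial segment of each row. Their sum is at most the sum of the entries in the same positions of the two symbols on the right. Each of those symbols contributes at most the sum of its $k$ largest entries. ∎

We recall the parametrisation of unipotent characters [L1; GM, §4.4]. A superscript $0$ denotes the symbol of the empty bipartition for $r=0$.

* In types $B$ and $C$, with cuspidal support of rank $r^2+r$, put $Z=[\alpha;\beta]^1_{(r,-r-1)}$.
* In types $D$ and ${}^2D$, with cuspidal support of rank $r^2$, put $Z=[\alpha;\beta]^1_{(r,-r)}$.
* For unitary groups, with cuspidal support $U_{r(r+1)/2}$, put $T=[2\alpha;2\beta]^2_{(r,-r-1)}$.

In the first two cases, $z=Z-Z^0$ is the word of the special representation in the family of $\tau$. By Lemma 3, $v(\tau)^t$ equals $\overline{2z+\epsilon}$ in type $B$, and $\overline{2z}$ otherwise. In the third case, $\kappa=T-T^0$ is the partition labelling $\tau$, and $v(\tau)^t=\kappa$.

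In type $D$ with $r=0$, the relative Weyl group has index two in $W_m$. We label a character by either bipartition lying over it. The two charges are equal, so the symbol does not depend on this choice. By Clifford theory, Lemma 4 still holds for suitable labels.

### 4.4 Blocks of $SO_N$ and $Sp_{2n}$

These blocks are indexed by $r\ge0$. By [L2, §§12–13], the support $\mathcal O$ of $E=(\alpha;\beta)\in\operatorname{Irr}W_m$ is given by
$$w(\mathcal O)=S-S^0,\qquad S=[\alpha;\beta]^2_c,$$
with the following charges.

| group | $c$ | type of $L_J$ |
|---|---|---|
| $SO_{2n+1}$ | $(2r,-2r-2)$ | $C\times C$ |
| $Sp_{2n}$ | $(r,-r-1)$ | $B\times D$ |
| $SO_{2n}$ | $(2r,-2r)$ | $D\times D$ |

Lusztig's tables [L7, §7] say the following. Each splitting $m=a+b$ gives a facet $J$ of the listed type with $W_{x,J}=W_a\times W_b$, and every vertex arises in this way. Factors of type $D$ may be twisted, and $D_1$ is a torus. The two Harish-Chandra series have charges $c'=\lfloor c/2\rfloor$ and $c''=\lceil c/2\rceil$.

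We mark the data of the two factors with one and two primes. Note that $S^0=Z'^{\,0}+Z''^{\,0}$.

**Proof of (U).** Lemma 4 gives $S\preceq Z'+Z''$. Hence $w(\mathcal O)\preceq z'+z''=w(\mathcal O(\tau_F))$.

**Proof of (A).** Apply $t\mapsto\lfloor t/2\rfloor$ and $t\mapsto\lceil t/2\rceil$ to every entry of both rows of $S$. This gives the rows, of step $1$ and charges $c'$ and $c''$, of two bipartitions whose sum is $(\alpha;\beta)$. Their product $F$ occurs in $E$.

Both maps are monotone, so
$$Z'=\lfloor S/2\rfloor,\qquad Z''=\lceil S/2\rceil .$$
Thus $z'+z''=w$, and $\mathcal O(\tau_F)=\mathcal O$.

Let $y'=2z'+\epsilon$ in type $B$ and $y'=2z'$ otherwise, and let $y''=2z''$. Then $y'+y''=y^*$. The sequences $y'-2Z'$ and $y''-2Z''$ differ by a constant. Indeed, they are equal except for $B\times D$, where they are $(1,1,3,3,\dots)$ and $(0,0,2,2,\dots)$.

Since $|\Delta_kZ'-\Delta_kZ''|\le1$, the even integers $\Delta_ky'$ and $\Delta_ky''$ differ by at most $2$. So their product is nonnegative. By (2) and Lemma 3,
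$$(G\cdot v(\tau_F))^t=\overline{y'}+\overline{y''}=\overline{y^*}=(d\mathcal O)^t.\qquad∎$$

*Example.* In the principal block of $SO_7$, the character $(\varnothing;3)$ has support $(3,3,1)$. Its halves are $(\varnothing;1)$ and $(\varnothing;2)$. Their wavefront sets are $(2)$ and $(2,2)$, with union $(2,2,2)=d(3,3,1)$.

### 4.5 The other blocks of $Spin_N$

Here the odd parts of $\lambda$ are distinct. Let $\chi(l)=0,1,-1$ according as $l$ is even, $l\equiv1$, or $l\equiv3\pmod4$. The block is determined by its central character and by $\delta=\sum\chi(\lambda_j)$.

The rule of [LS, §4] builds $(\alpha;\beta)$ from the parts of $\lambda$, taken in order. Put $e=\sum_{\lambda_j<l}\chi(\lambda_j)$.

* A part $l\equiv1$ contributes $(l-1)/4-e$ to $\alpha$.
* A part $l\equiv3$ contributes $(l-3)/4+e$ to $\beta$.
* An even pair $(l,l)$ contributes $\lfloor(l+2)/4\rfloor-e$ to $\alpha$ and $\lfloor l/4\rfloor+e$ to $\beta$.

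If $\delta\le0$, all bipartitions in this subsection are written in reverse order.

We first put this rule in symbol form; [CMO2] contains an equivalent formula. The third rule is the result of applying the first two to $(l-1,l+1)$, with $e$ summed over the entries to the right. So we may apply the first two rules to every entry $y_k$ of $y$, with $e=\delta-\sum_{j\le k}\chi(y_j)$.

If $y_k$ is the $i$-th entry congruent to $1$, respectively $3$, this gives
$$\alpha_i=\tfrac{y_k-1}4-\delta-k+2i,\qquad\text{respectively}\qquad\beta_i=\tfrac{y_k-3}4+\delta-k+2i.$$
Let $S=w+S^0$, with $S^0$ as for $SO_N$. Then $y_k=2S_k+2k-3+2\eta$. Recall that $T^0=(0,-1,-2,\dots)$. Substitution gives
$$U:=S+T^0=[2\alpha;2\beta]^4_{(2\delta-1-\eta,\,-2\delta-\eta)}.\tag{3}$$
The two rows of $U$ are its even entries and its odd entries.

By [L7, §7], the facets with $W_{x,J}=W_a\times W_b$ have $L_J$ of type $L'\times GL\times L'$, and they include all vertices. Here $L'$ has the same type as $G$. Frobenius swaps the two copies of $L'$, and the middle factor is unitary. The symbols of the two series are given by
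$$2Z=[2\alpha';2\beta']^2_{(\delta-\eta,\,-\delta-\eta)},\qquad T=[2\alpha'';2\beta'']^2_{(\delta-1,\,-\delta)}.\tag{4}$$
These charges add up to those in (3), and $S^0=2Z^0$. Moreover,
$$w(\mathcal O(\tau_F))=2z+\kappa,\qquad(G\cdot v(\tau_F))^t=2\,\overline{2z}+2\kappa .$$

**Proof of (U).** Lemma 4 gives $U\preceq2Z+T$, that is, $w\preceq2z+\kappa$.

**Proof of (A).** Consecutive entries of $y$ are distinct, so $\Delta_kS=\frac12\Delta_ky+1$ is never $1$. Define a partition $\kappa$ and an integer sequence $Z$ by
$$\Delta_k\kappa=\Delta_kS\bmod2,\qquad Z=(S-\kappa)/2,$$
and put $T=\kappa+T^0$. Then $U=2Z+T$ and $\Delta_kZ=\lfloor\Delta_kS/2\rfloor$. In particular,
$$\Delta_kZ=0\ \Longrightarrow\ \Delta_kS=0\ \Longrightarrow\ \Delta_k\kappa=0\text{ and }\Delta_kU=1.\tag{5}$$

Place $Z_k$ and $T_k$ in the same row as $U_k$. The sequence $T$ is strictly decreasing and congruent to $U$ modulo $2$. The rows of $Z$ are strictly decreasing, by (5) and because no three entries of $S$ are equal.

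For large $k$ we have $T_k=\lfloor(U_k+\eta)/2\rfloor$. So the charges of $T$, and hence those of $2Z$, are as in (4). Thus $Z$ and $T$ come from bipartitions whose sum is $(\alpha;\beta)$. Their product $F$ occurs in $E$, and $2z+\kappa=w$.

If $\Delta_kz<0$, then $\Delta_kZ=0$ because $\Delta_kZ^0\le1$. Then $\Delta_k\kappa=0$ by (5). Hence (2) and Lemma 3 give
$$2\,\overline{2z}+2\kappa=\overline{2w}=(d\mathcal O)^t.\qquad∎$$

### 4.6 Very even orbits

It remains to show that $\mathcal O=\mathcal O(\tau_F)$ whenever $F\subset E$ and these orbits have the same very even Jordan type. The inequality $G\cdot v(\tau_F)\le d\mathcal O(\tau_F)$ then settles the label of the first component in (A).

In this situation $w_{2i-1}=w_{2i}$ for all $i$. The same then holds for the summands $z',z''$ or $z,\kappa$. The block is either principal or a spin block.

In the principal block, the family of $F$ is a singleton and $b(F)=b(E)$. So $E=jF$, as required.

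In a spin block, $z$ is weakly decreasing. So $G\cdot v(\tau_F)$ has the same Jordan type as $d\mathcal O(\tau_F)$, and is therefore equal to it. Being a lift, this orbit has a $\mathsf k$-point.

The orbit $\mathcal O$ is regular in a Levi subgroup $M^\vee$, so the central character of the block is trivial on $Z(G^\vee)\cap Z(M^\vee)^\circ$. By Kottwitz's description of inner forms [Ko], $M^\vee$ is dual to a Levi factor of a $\mathsf k$-parabolic subgroup of $\mathbf G$. Its Richardson orbit $d\mathcal O$ therefore also has a $\mathsf k$-point.

The weighted diagram of an orbit with a $\mathsf k$-point vanishes at the anisotropic nodes. Here these include one of the two fork nodes. The two very even orbits of a given type have fork labels $(0,2)$ and $(2,0)$, so $d\mathcal O=d\mathcal O(\tau_F)$. Very even orbits are special, so $\mathcal O=\mathcal O(\tau_F)$. ∎

## 5. Exceptional groups

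### 5.1 The principal block

Let $H$ be the split adjoint group of type $G^\vee$ over a suitably large finite field $\mathbb F_{q'}$ of large characteristic. For a vertex $J$, choose a semisimple element $t$ of the dual group whose centraliser is split of type $L_J$. For $F\in\operatorname{Irr}W(L_J)$, put
$$R_F=|W(L_J)|^{-1}\sum_wF(w)R_{T_w}(t).$$
View $\mathcal O$ as a unipotent class of $H$. Let $A$ be its component group, and let $u_a$ ($a\in A$) represent its rational classes, with $u=u_1$ split. We use three standard facts.

1. $R_F$ is a combination of the irreducible characters attached to the family of $F$ [L1, Theorem 4.23]. These vanish at unipotent elements outside $\overline{\mathcal O(\tau_F)}$. This is the unipotent support theorem [L5, AA], which also underlies the definition of $v(\tau)$.
2. By Springer's formula for Green functions,
$$R_F(u_a)=\sum_i q'^{\,i}\operatorname{tr}\big(a,\operatorname{Hom}_{W(L_J)}(F,H^{2i}(\mathcal B_u))\big).$$
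The top degree, $i=e$, is $\bigoplus_\rho\rho\otimes E(\mathcal O,\rho)$. Constituents in lower degrees have support $>\mathcal O$.
3. If every character of $A$ occurs in the Springer correspondence, then the characteristic function of the class of each $u_a$ is uniform [L3, §24].

**Proof of (U).** If $F\subset E(\mathcal O,\rho)$, then $R_F(u)>0$ by fact 2. So $\mathcal O\le\mathcal O(\tau_F)$ by fact 1.

For (A) we use a numerical criterion. Its hypothesis appears in the work of Geck and Hézard on character sheaves [GH]. The case we need has a direct proof.

**Lemma 5.** *Let $\mathcal F$ be a family of $W(L_J)$ with special member $\phi$, and suppose $j\phi=E(\mathcal O,1)$. Suppose that $A$ is $S_2$ or $S_3$, that all its characters occur in the Springer correspondence, and that Lusztig's group of $\mathcal F$ has order $|A|$. Then every $E(\mathcal O,\rho)$ contains a member of $\mathcal F$.*

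*Proof.* By [L1, Theorem 4.23], there is a character $\psi$, irreducible up to sign, with uniform projection $\sum_{F\in\mathcal F}c_FR_F$, where $c_F\in\mathbb Q$ and $c_\phi=1/|A|$. By (U), only the top degree contributes to $R_F(u_a)$. Facts 2 and 3 therefore give
$$f(a):=q'^{\,-e}\psi(u_a)=\sum_\rho m_\rho\,\rho(a),\qquad m_\rho=\sum_{F\in\mathcal F}c_F\,[E(\mathcal O,\rho):F].$$
A rational character value is an integer, so $f$ takes values in $\mathbb Z[1/q']$.

Since $b(F)>b(\phi)$ for $F\ne\phi$, we have $m_1=1/|A|$. Summing over conjugacy classes of $A$,
$$m_\rho-\frac{\rho(1)}{|A|}=\sum_{[a]}f(a)\,\frac{\rho(a)-\rho(1)}{|Z_A(a)|}.$$
For $S_2$ and $S_3$, every fraction on the right is an integer. But $\rho(1)/|A|\notin\mathbb Z[1/q']$. Hence $m_\rho\neq0$. ∎

**Proof of (A).** Let $E=E(\mathcal O,\rho)$. If $\rho=1$, write $d_A(\mathcal O,1)=\xi_J(v)$ with $v$ distinguished in $L_J$ [So]. Then $v$ is special, and $F=E(dv,1)$ works by the definition of $\xi_J$.

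If $\mathcal O$ is special and $E$ lies in the family of $E(\mathcal O,1)$, take the hyperspecial vertex and $F=E$.

By [Ca, §§13.2–13.3], sixteen orbits remain. For each one, the table gives a special orbit $v$ of some $L_J$. By Sommers' tables [So], $\xi_J(v)=(d\mathcal O,\mathcal O)$, and the family of $v$ has group $A$. So Lemma 5 applies. (Compare the computer-verified tables in [CMO1, §4.10].)

| $G$ | $\mathcal O$ | $A$ | $L_J$ | $v$ |
|---|---|---|---|---|
| $F_4$ | $A_2$ | $S_2$ | $B_4$ | $(7,1^2)$ |
| | $B_2$ | $S_2$ | $B_4$ | $(5,3,1)$ |
| | $C_3(a_1)$ | $S_2$ | $C_3A_1$ | $(4,2)\times(2)$ |
| | $F_4(a_2)$ | $S_2$ | $C_3A_1$ | $(2^2,1^2)\times(2)$ |
| $E_7$ | $A_3+A_2$ | $S_2$ | $D_6A_1$ | $(7,3,1^2)\times(2)$ |
| | $E_7(a_4)$ | $S_2$ | $D_6A_1$ | $(3^2,2^2,1^2)\times(2)$ |
| $E_8$ | $A_3+A_2$ | $S_2$ | $D_8$ | $(11,3,1^2)$ |
| | $D_4+A_2$ | $S_2$ | $D_8$ | $(7^2,1^2)$ |
| | $D_6(a_2)$ | $S_2$ | $D_8$ | $(7,5,3,1)$ |
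| | $E_7(a_4)$ | $S_2$ | $D_8$ | $(7,3,2^2,1^2)$ |
| | $D_5+A_2$ | $S_2$ | $D_8$ | $(5^2,3^2)$ |
| | $D_7(a_1)$ | $S_2$ | $D_8$ | $(4^2,3^2,1^2)$ |
| | $E_8(b_4)$ | $S_2$ | $D_8$ | $(3^2,2^4,1^2)$ |
| | $E_6(a_3)+A_1$ | $S_2$ | $E_6A_2$ | $E_6(a_3)\times(3)$ |
| | $E_8(b_6)$ | $S_3$ | $E_6A_2$ | $D_4(a_1)\times(3)$ |
| | $E_7(a_5)$ | $S_3$ | $E_7A_1$ | $E_7(a_5)\times(2)$ |

### 5.2 Cuspidal blocks

Here $W_x=1$ and $J=J_0$. The data are as follows [L7; Ca, §13.9].

| $G$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\mathcal O$ | $G_2(a_1)$ | $F_4(a_3)$ | $E_6(a_3)$ | $E_7(a_5)$ | $E_8(a_7)$ |
| $L_J$ | $G_2$ | $F_4$ | ${}^3D_4$ | ${}^2E_6$ | $E_8$ |
| $v(\sigma)$ | $G_2(a_1)$ | $F_4(a_3)$ | $A_2$ | $D_4(a_1)$ | $E_8(a_7)$ |

In each case $L_J$ is a Levi subgroup of $G$, the orbit $\mathcal O$ is special, and $G\cdot v(\sigma)=d\mathcal O$. Hence $\xi(\sigma)=(d\mathcal O,\mathcal O)$.

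### 5.3 The remaining blocks

These are the Iwahori blocks of the nonsplit inner forms of $E_6$ and $E_7$. The relative affine diagram is a chain $t_0,t_1,\dots$, and $W_x=\langle t_1,t_2,\dots\rangle$. We name facets by their indices.

Call a reflection *long* if it is conjugate to $t_0$; these have the larger Hecke parameter. Let $V$ be the reflection representation. Let $\varepsilon_l$ and $\varepsilon_s$ be the linear characters that are $-1$ on exactly the long, respectively short, reflections. Values of $\xi_J$ are taken from [So].

We use one shortcut. Suppose $L_J(\mathbb F_q)$ has a general linear factor, on which $F$ is the partition $\kappa$. Then $\kappa$ contains the sign character of any Young subgroup of shape $\kappa^t$. Passing to that smaller facet does not change $\xi$. So on such factors only sign characters need testing.

**Type $E_6$.** Here $W_x=W(G_2)$. The supports are from [Sp] and [L9, Theorem 5.5]. The last row gives $v(\tau_E)$ at the vertex $12$, of type ${}^3D_4$.

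| $E$ | $1$ | $\varepsilon_s$ | $V$ | $V\varepsilon_s$ | $\varepsilon_l$ | $\mathrm{sgn}$ |
|---|---|---|---|---|---|---|
| $\mathcal O$ | $E_6$ | $E_6(a_1)$ | $E_6(a_3)$ | $A_5$ | $2A_2+A_1$ | $2A_2$ |
| $v$ | $0$ | $A_1$ | $A_2$ | $A_2$ | $D_4(a_1)$ | $D_4$ |

In each column $G\cdot v=d\mathcal O$. This gives (U) at $12$, and (A) for the four special orbits.

At $01$, and then at $02$, the shortcut leaves only the sign character. These sign characters induce to $\varepsilon_l+\mathrm{sgn}$ and $V\varepsilon_s+\mathrm{sgn}$. Their classes are $d_A(2A_2+A_1,1)$ and $d_A(A_5,1)$. This completes (U) and (A).

**Type $E_7$.** Here $W_x=W(F_4)$. Let $\theta_l$ and $\theta_s$ be the two-dimensional irreducible characters that are trivial on the short, respectively long, reflections. Put $Q=S^2V-1$ and $\Lambda=\wedge^2V$. We tabulate three vertices.

*Vertex $1234$, of type ${}^2E_6$.* Here $F=E$, and $v(\tau_E)$ is read from [Ca, §13.9].

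*Vertex $0123$, of type ${}^2A_7$.* The restrictions to $W_4$ are
$$V=(3;1),\quad\theta_l=(22;\varnothing),\quad V\theta_l=(21;1),$$
$$Q=(31;\varnothing)+(2;2),\quad\Lambda=(2;11),\quad\theta_s=1+\varepsilon_s.$$
Tensoring with $\varepsilon_l$ transposes both partitions, and tensoring with $\varepsilon_s$ swaps them. Then §4.3, with $r=0$, gives $v$.

*Vertex $0234$, of type $A_1(q^2)\times{}^2D_4$.* We need only the $(-1)$-eigenspace of $t_0$. As characters of $W_3$, the eigenspaces are
$$V^-=(3;\varnothing),\qquad V^+=Q^-=\Lambda^-=(2;1),$$
$$Q^+=(3;\varnothing)+(21;\varnothing)+(1;2),\qquad\theta_s=\theta_s^+=(21;\varnothing).$$
Also $\theta_l=1+\varepsilon_l$. Tensoring with $\varepsilon_s$ transposes both partitions. Tensoring with $\varepsilon_l$ swaps the partitions and the eigenspaces. Then §4.3, with $r=1$, gives the ${}^2D_4$-component of $v$.

The table lists the maximal orbits $v$ at each of these vertices. The supports are from [Sp], with the correction in [Ci] that is pointed out in [CMO2].

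| $E$ | $\mathcal O$ | $d\mathcal O$ | ${}^2E_6$ | ${}^2A_7$ | ${}^2D_4$ |
|---|---|---|---|---|---|
| $1$ | $E_7$ | $0$ | $0$ † | $1^8$ | – |
| $\theta_s$ | $E_7(a_1)$ | $A_1$ | $A_1$ † | $21^6$ | – |
| $V$ | $E_7(a_2)$ | $2A_1$ | $2A_1$ † | $2^21^4$ | $1^8$ |
| $\varepsilon_s$ | $E_7(a_3)$ | $A_2$ | $A_2$ † | $21^6$ | – |
| $V\theta_s$ | $E_7(a_3)$ | $A_2$ | $A_2$ † | $2^31^2$ | $2^21^4$ |
| $Q$ | $D_6$ | $A_2$ | $A_2$ | $31^5$, $2^4$ † | $31^5$ |
| $V\varepsilon_s$ | $E_7(a_4)$ | $A_2+2A_1$ | $A_2+2A_1$ † | $2^31^2$ | $3^21^2$ |
| $\theta_l$ | $E_7(a_4)$ | $A_2+2A_1$ | $A_2$ | $32^21$ † | $3^21^2$ |
| $Q\varepsilon_s$ | $D_6(a_1)$ | $A_3$ | $A_3$ † | $41^4$, $2^4$ | $3^21^2$ |
| $V\theta_l$ | $D_5+A_1$ | $2A_2$ | $2A_2$ † | $3^21^2$ | $3^21^2$ |
| $\Lambda$ | $E_7(a_5)$ | $D_4(a_1)$ | $D_4(a_1)$ † | $421^2$ | $31^5$ |
| $\Lambda\theta_s$ | $E_7(a_5)$ | $D_4(a_1)$ | $D_4(a_1)$ † | $421^2$, $3^22$ | $3^21^2$ |
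| $V\theta_l\theta_s$ | $D_6(a_2)$ | $D_4(a_1)$ | $D_4(a_1)$ | $42^2$ † | $51^3$ |
| $\Lambda\varepsilon_s$ | $A_5+A_1$ | $D_4(a_1)$ | $D_4(a_1)$ | $3^22$ | $3^21^2$ |
| $\theta_l\theta_s$ | $D_5(a_1)+A_1$ | $A_3+A_2$ | $D_4(a_1)$ | $431$ † | $53$ |
| $Q\varepsilon_l$ | $D_4+A_1$ | $A_4$ | $A_4$ | $51^3$, $4^2$ † | $53$ |
| $V\theta_l\varepsilon_s$ | $A_5''$ | $D_4$ | $D_4$ † | $42^2$ | $51^3$ |
| $V\varepsilon_l$ | $A_3+A_2+A_1$ | $A_4+A_2$ | $A_4+A_1$ | $53$ † | $3^21^2$ |
| $\theta_l\varepsilon_s$ | $D_4(a_1)+A_1$ | $E_6(a_3)$ | $E_6(a_3)$ † | $431$ | $71$ |
| $Q\,\mathrm{sgn}$ | $D_4(a_1)+A_1$ | $E_6(a_3)$ | $E_6(a_3)$ † | $61^2$, $4^2$ | $71$ |
| $V\theta_s\varepsilon_l$ | $A_3+2A_1$ | $E_6(a_3)$ | $E_6(a_3)$ | $62$ † | $51^3$ |
| $V\,\mathrm{sgn}$ | $(A_3+A_1)''$ | $D_5$ | $D_5$ † | $62$ | $51^3$ |
| $\varepsilon_l$ | $A_2+3A_1$ | $A_6$ | $E_6(a_3)$ | $71$ † | $3^21^2$ |
| $\theta_s\varepsilon_l$ | $4A_1$ | $E_6(a_1)$ | $E_6(a_1)$ | $8$ † | $53$ |
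| $\mathrm{sgn}$ | $(3A_1)''$ | $E_6$ | $E_6$ † | $8$ | $71$ |

The entries give the following classes.

* An entry in the ${}^2E_6$ column, or a partition with an odd part in the ${}^2A_7$ column, comes from a Levi subgroup of $G$. Its class is $(G\cdot v,d(G\cdot v))$, and (U) says that $G\cdot v\le d\mathcal O$. The partitions $2^31^2$, $421^2$, $61^2$ give $(3A_1)'$, $(A_3+A_1)'$, $A_5'$.
* The partitions $2^4,\ 42^2,\ 4^2,\ 62,\ 8$ in the ${}^2A_7$ column give $d_A(\mathcal O',1)$ for $\mathcal O'=D_6,\ D_6(a_2),\ D_4+A_1,\ A_3+2A_1,\ 4A_1$.
* The entries $1^8,\ 2^21^4,\ 31^5,\ 3^21^2,\ 51^3,\ 53,\ 71$ in the last column give $\mathcal O(\tau)=E_7(a_2),\ E_7(a_3),\ D_6,\ E_7(a_4),\ D_6(a_2),\ D_5(a_1)+A_1,\ A_3+A_2$.

The closure order [Ca, §13.4] now gives (U) at these three vertices. The entries marked † give (A) for every $E$ except $\Lambda\varepsilon_s$.

At $0134$, and then at $0124$, the shortcut leaves only the sign character. The two classes are $d_A(A_5+A_1,1)$ and $(A_4+A_1,\ A_3+A_2+A_1)$. Frobenius reciprocity gives
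$$\operatorname{Ind}_{0134}\mathrm{sgn}=\Lambda\varepsilon_s+V\theta_l\varepsilon_s+Q\,\mathrm{sgn}+V\theta_s\varepsilon_l+\mathrm{sgn},$$
$$\operatorname{Ind}_{0124}\mathrm{sgn}=V\varepsilon_l+Q\,\mathrm{sgn}+V\theta_s\varepsilon_l+\theta_s\varepsilon_l+\mathrm{sgn}.$$
In each line the first term has support $\mathcal O(\tau_{\rm sgn})$, and the other terms have smaller support. This proves (U) at both vertices, and (A) for $\Lambda\varepsilon_s$.

This completes the proof of Proposition 2, and hence of the Theorem. ∎
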